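\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Fragile Stable Matchings, One Pair at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that stable matchings are fragile. \citet{rudov} showed that successive (best) blocking pairs can lead from every unstable matching to every stable matching exactly when the market has no non-trivial fragments. His proof combines an induction on market size with a simulation of the McVitie--Wilson algorithm. We use neither. We fix the target, count the pairs that the current matching shares with it, and show that this count can be raised. The resulting paths have at most $6n^2$ steps in a market with $n$ agents on each side. We also give a shorter proof of Rudov's second theorem, on exponentially slow stabilization.
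\end{abstract}

\section{Introduction}

\subsection{Overview}
We revisit the question of where a matching market can end up when blocking pairs match one after another. Some stable matching is always within reach \citep{rvv}. When are all of them? \citet{rudov} identified the only obstacle: a group of agents who can match among themselves so that none of them ever blocks again, although stable matchings disagree on their partners. He calls such a group a non-trivial fragment. The main purpose of this paper is a simpler proof of his characterization, stated below as Theorem~\ref{thm:main}, including its version for best blocking pairs.

The original proof travels from one stable matching to the next. It uses an induction on market size, supported by a lemma on deleting fragments, to show that the necessary partnerships can be dissolved. It then shows that the dynamics can imitate the breakmarriage operation of \citet{mw}, which restarts deferred acceptance. This requires knowing that the operation, when it succeeds, returns a stable matching, and that successive operations generate all stable matchings.

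Our starting point is that the intermediate matchings need not be stable. We work with matchings that leave one firm unmatched, and send that firm \emph{directly to her partner in the target}. If this leads to a perfect matching that is unstable, any best blocking pair restarts the process, and any loss is recovered in one more step. If it leads to the wrong stable matching, the assumption on fragments lets us unmatch a different pair instead. The proof needs no deferred acceptance, breakmarriage operations, rotations, or induction over submarkets. It uses two classical facts, and we include a one-paragraph proof of each.

Rudov's second theorem, Theorem~\ref{thm:slow} below, shows that adding a few agents can make stabilization exponentially slow. Here we keep his idea and shorten its execution. An explicit market and one inequality for an expectation replace a comparison with a random walk and two lemmas from his Online Appendix. The proofs of the two theorems are independent.

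\subsection{Related Literature}
The closest work is \citet{rudov}, which contains the only earlier proofs of the two theorems that we know of. Besides the statements and the notion of a fragment, we take two ideas from it. The two-step move in Lemma~\ref{lem:move} comes from his Observation~1; we ask less of it, which removes the induction. The comparison of stabilizing and destabilizing pairs in Appendix~C, with one exceptional agent on each side, comes from his Proposition~1. It builds in turn on \citet{ackermann}.

Counting the pairs shared with a fixed stable matching is an established technique. \citet*{dmx} use it to reach \emph{some} stable matching in roommate markets. \citet*{kkw} and \citet{ns} use similar measures of closeness to study stochastic stability, where random mistakes let the process escape a stable matching. No mistakes are available in our setting. For a given start and a given stable target, \citet{hw} show that reachability is NP-hard in general.

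\citet*{sfm} study best responses that start from a stable matching with one pair removed, and use rotations to move through the lattice of stable matchings. The proof of their Lemma~3 maintains the invariant that all matched proposers do at least as well as in a given stable matching. It also observes that an unmatched proposer can then obtain her partner in that matching. We use the same invariant, and Lemma~\ref{lem:direct} adds that, with only one unmatched firm, this pair is the best blocking pair for the \emph{worker}. Our main contribution is the argument of Lemma~\ref{lem:reach}, which shows that these elementary moves suffice.

\section{The Model}

\subsection{Basic Definitions}
We adopt the setting in which \citet{rudov} states his theorems. A market of size $n$ has $n$ firms and $n$ workers. Each agent strictly ranks the other side and prefers any partner to none. A \emph{matching} $\lambda$ is a set of disjoint firm--worker pairs. We write $\lambda(a)$ for the partner of $a$, with $\lambda(a)=a$ if there is none, and $\lambda_{-a}$ for $\lambda$ without the pair containing $a$. A matching is \emph{perfect} if everyone has a partner.

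A pair $(f,w)$ \emph{blocks} $\lambda$ if $w\succ_f\lambda(f)$ and $f\succ_w\lambda(w)$. Matchings that no pair blocks are \emph{stable}. They are perfect, because an unmatched firm and an unmatched worker always block.

\subsection{Decentralized Process}
To \emph{satisfy} a blocking pair is to match its members, leaving their former partners unmatched. A blocking pair is \emph{best} if, for at least one of its members, the other is the favorite among that member's blocking partners. A \emph{(best) path} is a finite sequence of matchings in which each step satisfies a (best) blocking pair. We write $\lambda\rightsquigarrow\lambda'$ if there is a best path, possibly with no steps, from $\lambda$ to $\lambda'$.

A matching is \emph{almost stable} if one step can make it stable. Such a step leaves nobody unmatched, so it must join two unmatched agents. Hence:
\begin{equation}\label{eq:last}
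\text{the last step of a path to a stable matching $\mu$ starts at some $\mu_{-a}$.}
\end{equation}
We use two known facts, both proved in Appendix~A.

\begin{fact}[\citealp{ackermann}]\label{fact:path}
From every matching, some best path with at most $2n^2$ steps leads to a stable matching.
\end{fact}

\begin{fact}[Conway; see \citealp{knuth}]\label{fact:join}
For any stable $\nu$ and $\mu$, there is a stable $\rho$ such that all workers weakly prefer $\nu$ to $\rho$ and all firms weakly prefer $\rho$ to $\mu$.
\end{fact}

Under \emph{$\kappa$-random (best) dynamics}, each step satisfies a randomly drawn (best) blocking pair. The probabilities may depend on the history, but those of any two (best) blocking pairs differ by a factor of at most $\kappa\ge1$. Once the matching is stable, it stays fixed.

\section{Reaching Every Stable Matching}

A set $B$ of $k$ firms and $k$ workers, $0<k<n$, is a \emph{fragment} if its submarket has a stable matching $\bar\mu$ under which each member likes her partner better than all potential partners outside $B$. It is \emph{trivial} if each member has the same partner in all stable matchings of the whole market.

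\begin{theorem}[\citealp{rudov}]\label{thm:main}
Whether all paths or only best paths are allowed, these conditions are equivalent:
\begin{enumerate}[(i)]
\item every unstable matching has a path to every stable matching;
\item every almost stable matching has a path to every stable matching;
\item every fragment is trivial.
\end{enumerate}
\end{theorem}

Counting the steps in our proof gives a quantitative version.

\begin{corollary}\label{cor:length}
If every fragment is trivial, every unstable matching has a best path with at most $6n^2$ steps to every stable matching.
\end{corollary}

\subsection{Sketch of the Proof}
The substance of the theorem is $(iii)\Rightarrow(i)$; the full proof is in Appendix~B. Fix a stable target $\mu$, and let the \emph{score} of a matching be the number of pairs it shares with $\mu$. Facts~\ref{fact:path} and~\ref{fact:join} reduce the problem to starting points at which one firm is unmatched and all other firms do at least as well as in $\mu$.

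The unmatched firm joins her partner in $\mu$, the firm she displaces does the same, and so on. Each step raises the score, until the matching becomes perfect. If it is unstable, we satisfy any best blocking pair. This breaks at most one pair of $\mu$. If it does break one, the next step regains the point and still leaves a firm unmatched.

If the perfect matching would instead be stable but different from $\mu$, we stop one step short of it. From there, we can change which of its pairs is the missing one. The pairs that this procedure never reaches form a fragment, so they already belong to $\mu$. We can therefore arrange for the missing pair to lie outside $\mu$, which raises the score.

\begin{example}
Let $n=4$, with preference lists that begin as follows:
\[
\begin{array}{llll}
f_1: w_1,w_3,w_2 \quad& f_2: w_2,w_1 \quad& f_3: w_3,w_4 & f_4: w_4,w_3\\
w_1: f_2,f_1 & w_2: f_1,f_2 & w_3: f_4,f_1,f_3 \quad& w_4: f_3,f_4.
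\end{array}
\]
Let $\nu$ give the firms their first choices, and let the target $\mu$ give the workers theirs. From $\nu_{-f_1}$, the procedure satisfies
\[
(f_1,w_2),\ (f_2,w_1),\ (f_1,w_3),\ (f_3,w_4),\ (f_4,w_3),\ (f_1,w_2),
\]
with scores $1,2,1,2,3,4$. The second step gives an unstable perfect matching, and the third restarts the process. Every step except the third forms a pair of $\mu$.\hfill$\triangle$
\end{example}

\section{Slow Stabilization}

Now take a market of size $n$ with a unique stable matching. A \emph{$\delta$-augmentation} adds at most $\delta n$ agents to each side and preserves the original agents' rankings of one another. It must again have a unique stable matching, which contains the original one. A matching is \emph{$\epsilon$-unstable} if the share of firms lacking their stable partner is at least $\epsilon$.

\begin{theorem}[\citealp{rudov}]\label{thm:slow}
Fix $\delta>0$, $\epsilon\in(0,1]$, and $\kappa\ge1$. Every market of size $n$ with a unique stable matching has a $\delta$-augmentation in which $\kappa$-random (best) dynamics, started at any $\epsilon$-unstable matching, remain unstable for $2^{\Omega(n)}$ steps with probability $1-2^{-\Omega(n)}$. The implied constants depend only on $\delta$, $\epsilon$, and $\kappa$.
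\end{theorem}

\subsection{Sketch of the Proof}
We add agents so that everyone outside one special pair is preferred, by roughly $\delta n/2$ agents or more, to their stable partners. Close to stability, an unmatched agent outside the special pair then creates far more ways to lower the score than there are to raise it. As a result, an exponential function of the score, slightly adjusted for the special pair, barely grows in expectation. Markov's inequality finishes the proof, which is in Appendix~C.

\section{Discussion}
The proof of Theorem~\ref{thm:main} shows how little of the structure of stable matchings is needed for fragility. The assumption on fragments is used at one point, when the process is about to enter the wrong stable matching. Each other move of the main argument is justified by the stability of the target alone. The two theorems also separate what the dynamics can do from what they are likely to do. Under condition (iii), every stable matching is within quadratically many steps of every unstable one. Yet random dynamics can need exponentially many steps even when the stable matching is unique, in which case (iii) holds automatically.

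\appendix
\section*{Appendix A. Two Classical Facts}

The arguments in this appendix are the standard ones.

\begin{proof}[Proof of Fact~\ref{fact:path}]
While some matched firm has a blocking partner, let her take her best one. Each step lowers the sum, over matched firms, of the rank of the firm's partner (rank $1$ being best). So after at most $n^2$ steps, no matched firm blocks. Next, while some unmatched firm has a blocking partner, let her take her best one. She then has no blocking partner, and no worker is worse off, so it remains true that no matched firm blocks. Each such step makes one worker better off. After at most $n^2$ of them, the matching is stable.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:join}]
Let $\rho(f)$ be the better of $\nu(f)$ and $\mu(f)$ for firm $f$. If $w=\rho(f)$, then by the stability of $\nu$ and $\mu$, worker $w$ weakly prefers both $\nu(w)$ and $\mu(w)$ to $f$. Since $f$ is one of these firms, she is the worse of the two. In particular, $w$ determines $f$, so $\rho$ is a perfect matching with the required preferences. A pair $(f,w)$ blocking $\rho$ would also block whichever of $\nu$ and $\mu$ matches $w$ with $\rho(w)$. Hence $\rho$ is stable.
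\end{proof}

\section*{Appendix B. Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:length}}

For a stable matching $\mu$, call a matching $\tau$ \emph{$\mu$-admissible} if exactly one firm is unmatched and every other firm weakly prefers $\tau$ to $\mu$. The unmatched firm and the unmatched worker form its \emph{vacant pair}.

\begin{lemma}\label{lem:direct}
If $\tau$ is $\mu$-admissible and $f$ is its unmatched firm, then $(f,\mu(f))$ is a best blocking pair of $\tau$.
\end{lemma}

\begin{proof}
Let $w=\mu(f)$. Any firm $f'$ that $w$ prefers to $f$ satisfies $\tau(f')\succeq_{f'}\mu(f')\succ_{f'}w$, by admissibility and the stability of $\mu$. So $f'$ is neither $w$'s current partner nor a blocking partner for him. As $f$ is unmatched, she blocks with $w$ and is his best blocking partner.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that every fragment is trivial, and let $\sigma\ne\mu$ be stable. For every agent $a$, there is an agent $b$ with $\sigma(b)\neq\mu(b)$ and $\sigma_{-a}\rightsquigarrow\sigma_{-b}$.
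\end{lemma}

\begin{proof}
First, if an agent $b$ prefers $c$ to $\sigma(b)$, then $\sigma_{-c}\rightsquigarrow\sigma_{-b}$ in two steps. By symmetry, let $b$ be a firm. Since $\sigma$ is stable, $c$ is her only blocking partner at $\sigma_{-c}$. Satisfying $(b,c)$ gives a $\sigma$-admissible matching with unmatched firm $\sigma(c)$. By Lemma~\ref{lem:direct}, we may next satisfy $(\sigma(c),c)$, which gives $\sigma_{-b}$.

Start with $A=\{a,\sigma(a)\}$. While some $b\notin A$ prefers a member of $A$ to $\sigma(b)$, add $b$ and $\sigma(b)$ to $A$. Then $\sigma_{-a}\rightsquigarrow\sigma_{-b}$ for all $b\in A$. The agents left outside $A$, if any, form a fragment, with $\bar\mu$ the restriction of $\sigma$. This fragment is trivial, so $\sigma$ and $\mu$ agree on it. They therefore differ at some $b\in A$.
\end{proof}

\begin{lemma}\label{lem:reach}
If every fragment is trivial and $\tau$ is $\mu$-admissible, then $\tau\rightsquigarrow\mu$.
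\end{lemma}

\begin{proof}
Let $k=|\tau\cap\mu|$ be the score of $\tau$, and let $(f,w)$ be its vacant pair. Scores are bounded, so it suffices to find a best path either to $\mu$ or to a $\mu$-admissible matching with score above $k$.

\medskip\noindent\emph{Case 1: $(f,w)\notin\mu$.} Satisfy $(f,\mu(f))$, as Lemma~\ref{lem:direct} allows. Worker $\mu(f)$ leaves another firm, so a pair outside $\mu$ is replaced by a pair of $\mu$. The result is admissible and has score $k+1$.

\medskip
Otherwise $(f,w)\in\mu$. Then $\sigma=\tau\cup\{(f,w)\}$ is perfect and has score $k+1$, and all firms weakly prefer it to $\mu$. By Lemma~\ref{lem:direct}, $\tau\rightsquigarrow\sigma$. If $\sigma=\mu$, we are done. Two cases remain.

\medskip\noindent\emph{Case 2: $\sigma$ is unstable.} Move to $\sigma$ and satisfy any best blocking pair $(f',w')$. Since $f'$ gains, the result $\tau'$ is admissible. The two broken pairs cannot both lie in $\mu$, or $(f',w')$ would block $\mu$. If neither does, $\tau'$ has score at least $k+1$. If one does, $\tau'$ has score at least $k$, and one of its unmatched agents has $f'$ or $w'$ as partner in $\mu$. Its vacant pair is then outside $\mu$, and Case~1 raises the score to at least $k+1$.

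\medskip\noindent\emph{Case 3: $\sigma\ne\mu$ is stable.} By Lemma~\ref{lem:move}, $\tau=\sigma_{-f}\rightsquigarrow\sigma_{-b}$ for some $b$ with $\sigma(b)\ne\mu(b)$. The matching $\sigma_{-b}$ is admissible and has score $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $(i)\Rightarrow(ii)$ in both versions. Since best paths are paths, the following two implications suffice.

\medskip\noindent\emph{$(iii)\Rightarrow(i)$, with best paths.} Let $\lambda$ be unstable and $\mu$ stable. By Fact~\ref{fact:path} and \eqref{eq:last}, $\lambda\rightsquigarrow\nu_{-a}$ for some stable $\nu$ and some agent $a$. Take $\rho$ from Fact~\ref{fact:join}. With the roles of firms and workers exchanged, $\nu_{-a}$ is $\rho$-admissible. So Lemma~\ref{lem:reach} gives a best path from $\nu_{-a}$ to $\rho$, which by \eqref{eq:last} passes through some $\rho_{-b}$. That matching is $\mu$-admissible, and Lemma~\ref{lem:reach} applies again:
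\[
\lambda\rightsquigarrow\nu_{-a}\rightsquigarrow\rho_{-b}\rightsquigarrow\mu .
\]

\noindent\emph{$(ii)\Rightarrow(iii)$, with arbitrary paths.} Let $B$ be a fragment with matching $\bar\mu$. View $\bar\mu$ as an unstable matching of the whole market, with all outsiders unmatched. No member of $B$ blocks a matching that contains $\bar\mu$, so every matching reachable from $\bar\mu$ contains $\bar\mu$. By Fact~\ref{fact:path}, an almost stable matching is reachable from $\bar\mu$, and by (ii), so is every stable matching. Thus all stable matchings contain $\bar\mu$, and $B$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
The case $n=1$ is immediate, so let $n\ge2$. The path in Lemma~\ref{lem:move} has at most $2(n-1)$ steps, since at most $n-1$ pairs are added to $A$. The argument of Lemma~\ref{lem:reach} is repeated at most $n$ times, each time using at most $\max\{3,2(n-1)\}\le 2n$ steps. Together with Fact~\ref{fact:path}, this bounds each of the three displayed legs by $2n^2$ steps.
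\end{proof}

\section*{Appendix C. Proof of Theorem~\ref{thm:slow}}

\begin{proof}
Let $m=\lfloor\delta n\rfloor$ and $\zeta=\min\{\epsilon,\delta/(32\kappa)\}$. We may assume that $n$ is large in terms of $\delta$ and $\kappa$; for smaller $n$, add nobody.

\medskip\noindent\emph{The Augmented Market.} Add $m$ new firm--worker pairs, and let $\mu$ consist of these pairs and the original stable matching. Call the members of one new pair \emph{special}, and all other agents, old or new, \emph{ordinary}. Split the remaining new pairs into two groups of at least $m/2-1$ pairs each. Say that $a$ \emph{admires} $b$ if $b\succ_a\mu(a)$. Choose any preferences that extend the original ones and satisfy the following rules.
\begin{enumerate}[(a)]
\item Original agents admire no new agents.
\item A new ordinary firm admires exactly the original workers and the workers of her own group other than her partner. A new ordinary worker admires exactly the original firms and the firms of the other group.
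\item Each special agent admires all ordinary agents on the other side. Each ordinary agent ranks the special agent on the other side immediately below her partner in $\mu$.
\end{enumerate}
Admiration is never mutual, so $\mu$ is stable. Every ordinary agent has at least $m/2-2$ ordinary admirers.

For uniqueness, we use the counting argument behind the decomposition lemma \citep{knuth}. Let $\nu$ be stable. Let $P$ be the set of agents who strictly prefer $\nu$ to $\mu$, and $Q$ the set of those who strictly prefer $\mu$ to $\nu$. The stability of $\mu$ gives $\nu(P)\subseteq Q$, and that of $\nu$ gives $\mu(Q)\subseteq P$. Hence $\mu(Q)=P$. The special agents have their last choices in $\mu$, so they are not in $Q$, and thus not in $P$. They are therefore matched together in $\nu$. By (c), any agent in $Q$ would block $\nu$ with one of them. So $Q=P=\emptyset$ and $\nu=\mu$.

\medskip\noindent\emph{A Potential.} For a matching $\lambda$, let $D$ be the number of ordinary pairs of $\mu$ missing from $\lambda$. Put $Y=2^{h-D}$, where
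\[
h=\begin{cases}
0&\text{if some ordinary agent is unmatched,}\\
1&\text{if every ordinary agent has an ordinary partner,}\\
2&\text{otherwise.}
\end{cases}
\]
Exponential potentials of this kind are standard in drift analysis \citep{hajek}. Let primes denote values after one step, and set $c=2^{3-\zeta n}$. We claim that
\begin{equation}\label{eq:drift}
\mathbb E[\,Y'\mid\text{history}\,]\le Y+c.
\end{equation}
Always $D'\ge D-1$, so $Y'\le 2^{3-D}$. This proves \eqref{eq:drift} if $D>\zeta n$. It also holds at $\mu$, where nothing changes. Assume now that $D\le\zeta n$ and $\lambda\ne\mu$.

If $h=2$, the matching is perfect, because there are equally many ordinary firms and ordinary workers. The next matching is not perfect, so $h'\le1$ and $Y'\le Y$. If $h=1$, a step either joins the special agents, leaving $Y$ unchanged, or unmatches an ordinary agent, giving $h'=0$. Again $Y'\le Y$.

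If $h=0$, fix an unmatched ordinary agent $a$. At least $m/2-2-D$ ordinary admirers $b$ of $a$ are matched to $\mu(b)$. Each of them blocks with $a$, and so has a best blocking pair. These pairs are distinct and are available under both dynamics. Satisfying one of them raises $D$ and unmatches $\mu(b)$, so $Y'\le Y/2$.

For $Y$ to rise, the step must either form one of the $D$ missing pairs or leave no ordinary agent unmatched. In the latter case, it must match $a$ with a special agent, with the partner of a special agent, or with the only unmatched ordinary agent on the other side. So at most $D+3$ pairs raise $Y$, each by at most $7Y$. Let $p$ be the smallest probability of an available pair, so that each has probability between $p$ and $\kappa p$. Then
\[
\mathbb E[\,Y'-Y\mid\text{history}\,]
\le pY\Big(7\kappa(D+3)-\tfrac12\big(\tfrac m2-2-D\big)\Big)
\le pY\Big(21\kappa+2-\frac{\delta n}{64}\Big),
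\]
which is negative for large $n$. This proves \eqref{eq:drift}.

\medskip\noindent\emph{Time to Stability.} An $\epsilon$-unstable matching has $D\ge\epsilon n-1$, and hence $Y\le c$. By \eqref{eq:drift}, the expectation of $Y$ after $t$ steps is at most $(t+1)c$. Since $Y=2$ at $\mu$, Markov's inequality bounds the probability of reaching $\mu$ within $t$ steps by $(t+1)c/2$. For $t=\lfloor 2^{\zeta n/2}\rfloor$, this is at most $8\cdot2^{-\zeta n/2}$.
\end{proof}

\end{document}
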